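\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\yes}{\mathtt{yes}}
\newcommand{\no}{\mathtt{no}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A direct proof of the Krohn-Rhodes theorem\\ for single-use Mealy machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{Krohn-Rhodes decompositions}
Finite machines are made of very few parts. By the theorem of Krohn and Rhodes
\cite{KR65}, every Mealy machine can be replaced by a pipeline whose stages
relabel letters, remember a bit, or multiply in a finite group.

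Over an infinite alphabet, a machine also needs registers for the values that it
reads, which are called \emph{atoms}\footnote{Register automata go back to
\cite{KF94}.}. The machine is \emph{single-use} if it never copies a register,
and loses the content of a register whenever it tests or outputs it.
Boja\'nczyk and Stefa\'nski showed that single-use machines also decompose into
pipelines. Just one new part is needed, which carries an atom to a later position.
We know of two proofs of their theorem:
\begin{enumerate}
\item \textbf{Orbit-finite monoids.} The original
proof\footnote{See \cite[Theorem~9]{BS20}.} passes from the machine to an
orbit-finite monoid. It relies on Green's relations for such monoids, and on an
orbit-finite version of Simon's factorisation forest theorem \cite{Sim90}.

\item \textbf{Local semigroup transductions.} The second proof is the central
technical result of Stefa\'nski's thesis\footnote{See \cite[Theorem~8]{Ste24},
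proved in Sections~3.2--3.5 there.}. It translates the machine into an algebraic
model, uses the primes to build a factorisation forest, makes this forest
monotone, and recovers the output from compressed sequences of ancestors.
\end{enumerate}

\subsection*{Contributions}
We prove the same theorem, with the same primes and for the same alphabets, by
working directly with machines. The proof uses no semigroups, Green's relations or
factorisation forests, and it does not depend on any cited result. The
configurations of a machine form a polynomial in the set of atoms, such as
$3\A^2+5\A+1$, and the proof is an induction on its leading term. A single
construction removes one of the states that have the most registers, at the price
of adding states with fewer registers.

Several ingredients come from earlier work. Removing one state at a time, while a
finite machine keeps track of a permutation, is a classical way to prove the
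Krohn-Rhodes theorem\footnote{See \cite{Zei67,Gin68}, or the exposition in
\cite[Section~6]{Zim20}.}. The observation that a run depends on its initial
registers only through boundedly many test results is from
\cite[Section~3.1]{BS20}. Decision trees, placeholders for atoms, and the proof of
the easy inclusion are found in the thesis\footnote{See
\cite[Sections~2.2.4, 1.3.3 and~3.2.1]{Ste24}, respectively.}. Our contribution is
the induction in Section~\ref{sec:hard}.

The algebraic proofs have by-products that we do not reprove: the translation of
orbit-finite monoids into single-use automata, and the equivalence with local
semigroup transductions. On the other hand, our argument applies unchanged to atoms
with more structure, such as a total order (Section~\ref{sec:other}).

\section{Single-use Mealy machines}

\subsection{Polynomial orbit-finite sets}
Fix a countably infinite set $\A$ of atoms. A \emph{polynomial orbit-finite set} is
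one built from $\A$ and the singleton $1$ by finitely many products and disjoint
unions. After multiplying out, it takes the form
\[ X=\sum_{c}\A^{d(c)}, \]
where $c$ ranges over finitely many \emph{constructors}. We write its elements as
$c(a_1,\ldots,a_{d(c)})$. A \emph{term over $X$} is such an expression with
variables in place of atoms. Permutations of $\A$ act on $X$ coordinatewise, and a
function is \emph{equivariant} if it commutes with all of them. The \emph{type} of
an element consists of its constructor and the list of equalities between its
coordinates. There are finitely many types, and they are exactly the orbits of the
action.

\subsection{The model}
\begin{definition}\label{def:machine}
A \emph{single-use Mealy machine} (a \emph{machine}, for short) has polynomial
orbit-finite sets $\Sigma$, $\Gamma$ and $Q$ of input letters, output letters and
configurations, and an initial configuration $q_0$ without
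atoms\footnote{This requirement is implicit in \cite{Ste24}. It is necessary,
because compositions of primes are equivariant.}. We call the constructors of $Q$
\emph{states}, and their coordinates \emph{registers}.

For every state $q$ and every type of input letter, the machine has a finite binary
decision tree. The tree uses variables $x_1,\ldots,x_{d(q)}$ for the registers and
$y_1,y_2,\ldots$ for the coordinates of the letter, as follows:
\begin{enumerate}
\item an inner node is a \emph{test} $x_i=x_j$ or $x_i=y_j$;
\item a leaf holds a term over $Q$ and a term over $\Gamma$;
\item every $x_i$ occurs at most once on each branch, including its leaf.
\end{enumerate}
In one \emph{step}, the machine reads a letter and follows the appropriate tree to
a leaf, which gives the next configuration and one output letter. This defines a
length-preserving function $\Sigma^*\to\Gamma^*$.
\end{definition}

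We will describe a step as a procedure of bounded length that moves, compares and
outputs atoms. Such a procedure unfolds into trees, provided that it uses each
register at most once, where keeping the content for the next step counts as a use.
Input atoms may be used freely, and comparisons between them are read off the type.

\begin{example}[Single-use propagation]\label{ex:prop}
This function has input alphabet $\A+\{\downarrow,\epsilon\}$ and output alphabet
$\A+\{\epsilon\}$. It outputs an atom $a$ at a position if that position is labelled
$\downarrow$ and the closest earlier label other than $\epsilon$ is $a$. Everywhere
else it outputs $\epsilon$:
\[
\begin{array}{rcccccccc}
\text{input:} & 4 & 7 & \epsilon & \downarrow & \downarrow & 2 & \epsilon & \downarrow\\
\text{output:} & \epsilon & \epsilon & \epsilon & 7 & \epsilon & \epsilon & \epsilon & 2
\end{array}
\]
It is computed by a machine with $Q=\A+1$.
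\end{example}

\subsection{Decision trees and single-use functions}
The thesis presents the transitions differently, as an equivariant map $\delta$
that sends each letter to a \emph{single-use function} $Q\to Q\times\Gamma$.
Single-use functions are generated, using $\circ$, $\times$ and $+$, by the equality
test $\A^2\to1+1$, the constants $1\to\A$, and the structural maps: identities,
projections, coprojections, commutativity and associativity of $\times$ and $+$,
distributivity, $X\to1\times X$, and $X+X\to X$. For completeness, we include the
routine check that this makes no difference.

\begin{lemma}\label{lem:defs}
The two definitions describe the same transition functions.
\end{lemma}
\begin{proof}
First, a function is single-use if and only if it is given, on each constructor, by
a tree as in Definition~\ref{def:machine} with atomic constants in place of the
$y_j$. Indeed, every generator is given by trees with at most one test. For $f+g$
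we put the trees side by side. For $f\times g$ and $g\circ f$ we attach a tree of
$g$ below each leaf of $f$; in the case of $\circ$ we substitute the entries of that
leaf for the variables of $g$, and evaluate all tests between two constants. This
repeats no variable on a branch. Conversely, a leaf is built from structural maps
and constants. An inner node brings its operands to the front, tests them,
distributes over the result, applies the sum of its two subtrees, and merges.

It follows that the trees of Definition~\ref{def:machine} give a map $\delta$ of
the required kind. Now let $\delta$ be given. Pick one letter $\sigma$ of each type,
and let $S$ be the set of its atoms. The function $f=\delta(\sigma)$ commutes with
the permutations that fix $S$ pointwise. In particular, each atom in a value of $f$
comes from the argument or from $S$. Take a tree for $f$ at some state, let $F$ be
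its constants outside $S$, and replace every test against a constant from $F$ by
its negative subtree. The new tree agrees with $f$ on arguments that avoid $F$.
Each of its leaves is reached by such an argument, because the tests on a branch
share no variables. So no leaf mentions $F$, and the new tree also commutes with
the permutations that fix $S$. These permutations can move any argument away from
$F$, hence the tree agrees with $f$ on all arguments. Finally, replace its
constants by the corresponding variables $y_j$. By equivariance, the result is
correct for all letters of the type of $\sigma$.
\end{proof}

\section{Krohn-Rhodes decomposition}
Length-preserving functions can be composed \emph{sequentially}, as $g\circ f$, or
\emph{in parallel}: the function $f_1\times f_2$ reads a word over
$\Sigma_1\times\Sigma_2$ and applies $f_i$ to its $i$-th track. A
\emph{composition of primes} is a function obtained by these two operations from the
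following \emph{primes}:
\begin{enumerate}
\item the functions of \emph{classical} Mealy machines, i.e.\ those with finite
$\Sigma$, $\Gamma$, $Q$;
\item the \emph{homomorphisms}, which apply to every letter a fixed equivariant
function between polynomial orbit-finite sets;
\item single-use propagation (Example~\ref{ex:prop}).
\end{enumerate}

\begin{theorem}[{\cite[Theorem~9]{BS20}, \cite[Theorem~8]{Ste24}}]\label{thm:kr}
Let $\Sigma$ and $\Gamma$ be polynomial orbit-finite sets. A function
$\Sigma^*\to\Gamma^*$ is computed by a single-use Mealy machine if and only if it
is a composition of primes.
\end{theorem}

Homomorphisms can duplicate, reorder and erase tracks. We may therefore build a
composition of primes in stages, where each stage sees the input together with the
outputs of all earlier stages. We prove the easy inclusion first, and the other one
in Section~\ref{sec:hard}.

\subsection{Compositions of primes $\subseteq$ Single-use Mealy machines}
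\label{sec:easy}
Every prime is computed by a machine; for homomorphisms, apply
Lemma~\ref{lem:defs} with $Q=1$. So it is enough to prove the following lemma.

\begin{lemma}
Machines are closed under parallel and sequential composition.
\end{lemma}
\begin{proof}
For parallel composition, store both configurations and make one step of each
machine.

Suppose now that $\M_2$ reads the output of $\M_1$. A step of $\M_2$ can be carried
out by comparing the coordinates of its letter to find the type, and then following
a tree. Let $N\geq1$ bound the number of times this uses any one coordinate of the
letter. We store a configuration of $\M_2$, and a configuration of $\M_1$ with $N$
copies of each register. A test of $\M_1$ uses one copy of each register involved
and drops the other copies. A leaf of $\M_1$ moves all $N$ copies together, and
takes $N$ copies of each input atom that it needs. This yields $N$ copies of every
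coordinate of the intermediate letter, so $\M_2$ can take a new copy for each use.
\end{proof}

\section{Single-use Mealy machines $\subseteq$ Compositions of primes}
\label{sec:hard}
The \emph{rank} of a machine is the pair $(k,n)$ such that $n\A^k$ is the leading
term of $Q$. In other words, $k$ is the largest number of registers in a state, and
there are $n$ states with $k$ registers. We call them the \emph{top} states. We
show that every machine $\M$, over any alphabets, computes a composition of primes.
The proof is by induction on the rank, ordered lexicographically.

If $k=0$, there are no registers and hence no tests. A homomorphism computes the
type of each letter. From the types, a classical Mealy machine computes the state
in which each position is read. Another homomorphism then evaluates the output
term.

For the rest of the section let $k\geq1$, and fix a top state $p$. We will let
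registers hold symbols from a finite set $F$ as well as atoms, so we write
\[ Q[F]=\sum_q(\A+F)^{d(q)}, \]
and similarly $\Gamma[F]$. Multiplying out shows that $Q[F]$ has the same leading
term as $Q$. We call its summand $p(\A^k)$ the \emph{trap}, and write $Q[F]^-$ for
$Q[F]$ without the trap. Then:
\begin{equation}\tag{$*$}\label{eq:rank}
\text{machines with configurations $Q[F]^-$ or $Q[F]^-+1$ have smaller rank than $\M$.}
\end{equation}

Here is the plan. We first cut the input into blocks, so that once $\M$ falls into
the trap, it leaves its registers untouched until the block ends
(Section~\ref{sec:normal}). During that time the atoms could be carried by
propagation, and $p$ would need no registers. The obstacle is that $\M$ needs these
atoms back in the next block, and a pipeline has no feedback. We therefore process
every block without looking at the earlier ones, once for each guess about the
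tests on the registers that it inherits (Section~\ref{sec:spec}). A last machine
holds the inherited atoms and selects the right guess (Section~\ref{sec:select}).

\subsection{Dividing the input into blocks}\label{sec:normal}
We say that a machine is \emph{normal} if each input letter is of one of two kinds:
\begin{enumerate}
\item an \emph{idle} letter, whose tree at $p$ is a single leaf with next
configuration $p(x_1,\ldots,x_k)$;
\item a \emph{break}, whose tree at $p$ has no leaf that keeps all of
$x_1,\ldots,x_k$ in the next configuration.
\end{enumerate}

\begin{lemma}\label{lem:normal}
The machine $\M$ is equivalent to a composition of primes followed by a normal
machine with the same set of configurations.
\end{lemma}
\begin{proof}
A \emph{renaming} is a bijection of $Q$ that permutes the top states, reorders the
registers in each of them, and fixes all other configurations. Let $G$ be the
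finite set of renamings. For a letter $\sigma$ and $g\in G$, consider the tree that
$\M$ follows on $\sigma$ from $g^{-1}(p(x_1,\ldots,x_k))$. Suppose that some leaf
keeps all $k$ variables. Every test uses up a variable, so this leaf is the whole
tree. Its next configuration is a top state applied to $x_1,\ldots,x_k$ in some
order, and we choose a renaming $g'$ that maps it to $p(x_1,\ldots,x_k)$. If there
is no such leaf, we put $g'=g$. The choice of $g'$ needs only $g$ and the type of
$\sigma$.

Let $\M'$ be the machine over $\Sigma\times G$ which starts in $q_0$ and, on a letter
$(\sigma,g)$, applies $g^{-1}$, makes the step of $\M$ on $\sigma$, and applies
$g'$. It is normal by the choice of $g'$. Starting from the identity $g_0$, define
$g_t$ as the renaming $g'$ for $g_{t-1}$ and the $t$-th input letter. A classical
Mealy machine that reads the types can label each position $t$ with $g_{t-1}$. On
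the labelled word, the configuration of $\M'$ after $t$ steps is the image under
$g_t$ of that of $\M$, and the two outputs are equal.
\end{proof}

From now on we assume that $\M$ is normal. We divide the input into \emph{blocks}
by cutting just before every break. The first block, which may be empty, has only
idle letters. Each later block is a break followed by idle letters.

\subsection{Speculative runs}\label{sec:spec}
Let $P=\{\square_1,\ldots,\square_k\}$ be a set of \emph{placeholders}. They will
stand for the unknown contents of the registers at the start of a block. A
\emph{scenario} is a pair $(q,B)$, where $q$ is a state and $B\subseteq P$. It is
the guess that the block starts in state $q$, and that the placeholders in $B$ are
the ones whose tests succeed. There are finitely many scenarios.

\begin{definition}
The \emph{speculator} for a scenario $(q,B)$ has input alphabet $\Sigma$,
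configurations $Q[P]$, and initial configuration $q_0$. It follows the trees of
$\M$, with two changes:
\begin{enumerate}
\item On a break, it first abandons its configuration and replaces it by
$q(\square_1,\ldots,\square_{d(q)})$.
\item A test with a placeholder among its operands is called a \emph{question}. The
speculator does not evaluate it. It assumes the answer $\yes$ if some operand
belongs to $B$, and $\no$ otherwise.
\end{enumerate}
In each step it outputs a \emph{report}, which consists of:
\begin{enumerate}[(a)]
\item the questions of this step, in order, each given by its operands in $\A+P$;
\item the output letter of the leaf that it reached, which lies in $\Gamma[P]$;
\item the set of placeholders in its new configuration;
\item on a break, the abandoned configuration.
\end{enumerate}
\end{definition}

A step has at most $k$ questions, so reports form a polynomial orbit-finite set.
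The speculator is single-use: each stored atom goes to at most one place, which is
an evaluated test, the next configuration, or one of the items (a), (b), (d).

\begin{lemma}\label{lem:spec}
Every speculator $\Sp$ computes a composition of primes.
\end{lemma}
\begin{proof}
Suppose that $\Sp$ is in the trap. On an idle letter its configuration stays the
same, and the report does not mention the registers. On a break the registers go
to item (d), and have no other effect.

Let $\Sp'$ be obtained from $\Sp$ by replacing the trap with a state that has no
registers. When $\Sp$ ends a step in the trap for the first time in a block,
$\Sp'$ emits the $k$ atoms on an extra output track instead of storing them. When
$\Sp$ reads a break while in the trap, $\Sp'$ leaves item (d) empty. In all other
respects the reports are the same. The configurations of $\Sp'$ are $Q[P]^-+1$, so
by \eqref{eq:rank} and the induction assumption it computes a composition of
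primes.

It remains to carry each emitted tuple to the next break. There is at most one such
tuple per block. A classical Mealy machine marks the blocks alternately as even and
odd\footnote{We need this because one position may both receive a tuple and emit
the next one.}. For each $j\leq k$ we use one propagation, whose input is the
$j$-th atom of the tuple wherever a tuple is emitted in an even block,
$\downarrow$ at the first position of every odd block, and $\epsilon$ elsewhere.
Another $k$ propagations do the same with the parities exchanged. Finally, a
homomorphism writes $p(a_1,\ldots,a_k)$ into item (d) wherever a tuple
$(a_1,\ldots,a_k)$ is delivered.
\end{proof}

\subsection{Selecting the right run}\label{sec:select}
The \emph{selector} has configurations $Q[\{\yes,\no\}]^-$ and starts in $q_0$. It
stores the configuration in which $\M$ started the current block, and overwrites
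the atoms with bits as $\M$ uses them up. We say that $q(z_1,\ldots,z_d)$
\emph{points to} the scenario $(q,\{\square_i : z_i=\yes\})$.

At each position the selector reads the input letter $\sigma$ and the reports of
all speculators. In the following description, $q(z_1,\ldots,z_d)$ is its present
configuration, and (a)--(d) refer to the report of the scenario to which this
configuration points. This scenario may change during the step.
\begin{enumerate}
\item If $\sigma$ is a break, replace each $\square_i$ in (d) by $z_i$, and make the
result the present configuration.
\item While (a) has a question with an operand $\square_i$ for which $z_i$ is an
atom, take the first such question. Evaluate it with $z_j$ in place of each
$\square_j$, and overwrite these $z_j$ with the answer.
\item Output (b) with $z_i$ in place of each $\square_i$. Overwrite with $\no$ every
atom $z_i$ for which $\square_i$ is not in (c).
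\end{enumerate}
The loop makes at most $k$ rounds, because each round removes an atom. We also have
to define the selector on reports that make no sense. If a step would need a
missing item (d) or a missing atom $z_i$, use some $z_i$ twice, or end in the trap,
then the selector \emph{aborts}: it goes to $q_0$, and outputs what $\M$ outputs on
the one-letter word $\sigma$. (It may pass through the trap in the middle of a
step, since such a configuration is never stored.) The selector is thus a
single-use Mealy machine.

\begin{lemma}\label{lem:select}
Given an input word together with the reports of the speculators on that word, the
selector never aborts, and it produces the output of $\M$.
\end{lemma}
\begin{proof}
Consider the run of $\M$ on one block, and let $q(a_1,\ldots,a_d)$ be its
configuration just before the block. Call these $d$ register contents the
\emph{old values}. Since $\M$ never copies a register, we can follow each old value
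until it \emph{disappears} by being tested, output or dropped. (An atom read inside
the block is not old, even if it equals some $a_i$.) The run is a sequence of tests
and executions of leaves. At any moment before or after one of these, define the
\emph{record} to be $q(z_1,\ldots,z_d)$, where
\[
z_i=\begin{cases}
a_i & \text{if the $i$-th old value has not yet disappeared,}\\
\yes & \text{if it has disappeared in a test with answer $\yes$,}\\
\no & \text{otherwise.}
\end{cases}
\]

\begin{claim}\label{claim:agree}
Take any moment, and the scenario to which its record points. From the start of the
block up to that moment, the speculator for this scenario has the same run as $\M$,
with $\square_i$ in place of the $i$-th old value.
\end{claim}
\begin{proof}
The runs start alike. In the first block both start in $q_0$, and in a later block
the speculator restarts from $q(\square_1,\ldots,\square_d)$. A test without old
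values is evaluated on the same atoms in both runs. A test with old values is a
question. These values take part in no other test, so their entries in the record
equal the answer that $\M$ received. This is therefore the answer that the
speculator assumes.
\end{proof}

We show by induction along the word that after each step the selector holds the
record, and has output the same letters as $\M$. Initially, both the selector's
configuration and the record are $q_0$.

Suppose that the letter is a break. By Claim~\ref{claim:agree} for the end of the
previous block, item (d) is the configuration of $\M$ with placeholders for the
surviving old values. The selector holds exactly these values. So phase~1 produces
the configuration of $\M$, which is the first record of the new block.

For every letter, then, the selector enters phase~2 holding the record. Suppose
that it holds the record of some moment in the current step, before the leaf is
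executed. The record stays the same until $\M$ reaches either its next test on an
old value or the leaf. By Claim~\ref{claim:agree}, the speculator to which the
selector points reaches that node too. Its earlier questions in this step mention
no old values except those that have already disappeared. There are two cases.
\begin{itemize}
\item The node is a test on an old value. Then it is the question picked by the
loop. The selector holds the old values involved, gets the same answer as $\M$, and
so obtains the record after the test.
\item The node is the leaf. Then the loop ends, and items (b) and (c) describe this
leaf. So phase~3 outputs the letter of $\M$ and produces the record at the end of
the step.
\end{itemize}
In both cases the selector uses an old value only as $\M$ does, hence at most once.

It remains to check that the record at the end of a step is not in the trap. This
could only happen in a block that $\M$ starts in state $p$. Such a block is not the
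first one, because $q_0$ has no registers and $k\geq1$. It therefore begins with a
break, and by the definition of a break an old value disappears in its first step.
\end{proof}

We can now finish the induction step. The speculators compute compositions of
primes by Lemma~\ref{lem:spec}. So does the selector, by \eqref{eq:rank} and the
induction assumption. By Lemma~\ref{lem:select}, running all speculators and then
the selector computes the function of $\M$. This completes the proof of
Theorem~\ref{thm:kr}.

\section{Other kinds of atoms}\label{sec:other}
The thesis leaves open the theory of single-use machines for atoms with more
structure, such as $(\mathbb{Q},<)$, where its semigroup arguments break
down\footnote{See \cite[Further work, item~6]{Ste24}. Single-use functions over
arbitrary relational structures are studied in \cite{BNS24}.}. Our proof supplies
the decomposition theorem for such atoms.

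Let $\A$ be equipped with finitely many relations, including equality. The
\emph{type} of an element now lists the atomic formulas satisfied by its
coordinates. In Definition~\ref{def:machine} we allow all tests
$R(v_1,\ldots,v_r)$, where $R$ is one of the relations and at least one of the
variables $v_j$ is a register. A \emph{homomorphism} is a letter-to-letter function
given by one term for each type. For $(\mathbb{Q},<)$, these are exactly the
letter-to-letter functions that commute with the monotone bijections.

\begin{theorem}
With these definitions, Theorem~\ref{thm:kr} holds for every such structure $\A$.
\end{theorem}
\begin{proof}
Homomorphisms are now machines by definition, so Lemma~\ref{lem:defs} is not
needed. Sections~\ref{sec:easy} and~\ref{sec:hard} use only three facts about
tests: there are finitely many types, the type of a letter determines and is
determined by finitely many tests on its coordinates, and every test in a tree uses
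up the one or more registers that it mentions. All three still hold, and the
homomorphisms used in those sections are given by terms. The only change is that
item (a) of a report also names the relation of each question.
\end{proof}

\section*{Further work}
\begin{description}
\item[1. The number of primes.] Each induction step creates many states with fewer
registers, and we have made no attempt to keep the decomposition small. How many
primes are needed for a machine of a given size?
\item[2. The algebraic characterisations.] Our induction starts from a machine, so
it says nothing about an arbitrary orbit-finite monoid. Is there an equally direct
translation of orbit-finite monoids, or of local semigroup transductions, into
single-use machines?
\end{description}

\end{document}
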